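\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,enumitem,geometry,hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remarque}[theo]{Remark}
\newtheorem{assumption}[theo]{Assumption}

\begin{document}
\title{A direct proof of entropy stability for hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a closed oriented hyperbolic manifold of dimension $n\geq3$, and let $g_i$ be metrics on $M$ with the volume of $g_0$ whose volume entropies tend to $n-1$. A theorem of A.~Song says that $(M,g_i)$ converges to $(M,g_0)$ in the measured Gromov-Hausdorff topology, once subsets of vanishing volume and boundary area are removed. We give a short proof, which uses neither metric currents nor equidistribution. It also shows that $(M,g_i)$ itself converges to $(M,g_0)$ in the Gromov-Prokhorov topology, which answers a question of Song.
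\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(M,g_0)$ is a closed, connected, oriented hyperbolic manifold of dimension $n\geq 3$. The volume entropy of a Riemannian metric $g$ on $M$ is the exponential growth rate of balls in the universal cover:
$$h(g):=\lim_{R\to\infty}\frac1R\log\Vol(\tilde B_g(x,R),g).$$
Besson, Courtois and Gallot \cite{BCG95,BCG96} proved that among metrics with the volume of $g_0$, the least value of $h$ is $n-1$, and that only metrics isometric to $g_0$ attain it. Our purpose is to give a short proof of the corresponding stability theorem, which is due to Song.

\begin{theo}[{\cite[Theorem 0.1]{Song}}]\label{main}
Suppose that the Riemannian metrics $g_i$ on $M$ satisfy
$$\Vol(M,g_i)=\Vol(M,g_0)\quad\text{and}\quad h(g_i)\to n-1.$$
Then one can find domains $Z_i\subset M$ with smooth boundary for which
$$\Vol(Z_i,g_i)\to0,\qquad \Area(\partial Z_i,g_i)\to0,$$
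and $(M\setminus Z_i,g_i)\to(M,g_0)$ in the measured Gromov-Hausdorff topology.
\end{theo}

Here $M\setminus Z_i$ carries the volume measure of $g_i$ and its own length metric, in which paths must avoid $Z_i$. We first prove a statement about the distance $\dist_{g_i}$ of the whole manifold, and construct $Z_i$ only afterwards.

\begin{theo}\label{ambient}
Under the hypotheses of Theorem \ref{main}, there are smooth maps $F_i:M\to M$ and Borel sets $K_i\subset M$ such that
\begin{enumerate}
\item $\Vol(M\setminus K_i,g_i)\to0$, and $(F_i)_*\dvol_{g_i}\to\dvol_{g_0}$ in total variation,
\item $\displaystyle\sup_{x,x'\in K_i}\big|\dist_{g_i}(x,x')-\dist_{g_0}(F_i(x),F_i(x'))\big|\to0$.
\end{enumerate}
\end{theo}

In particular $(M,g_i)$ converges to $(M,g_0)$ in the Gromov-Prokhorov topology, with nothing removed (Remark \ref{gp}). This was left as an open question in the introduction of \cite{Song}, and we know of no earlier answer.

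\subsection*{Historical comments}

Under a lower Ricci bound, almost equality in the Besson-Courtois-Gallot estimates was studied in \cite{BBCG12}. Song's theorem assumes nothing about curvature, and his proof is the only one we know. It maps $M$ into a quotient of the unit sphere of $\ell^2(\pi_1M)$, extracts a limit integral current space by Wenger's compactness theorem \cite{Wen11}, and identifies the limit by means of the equidistribution of geodesic spheres \cite{EM93}. That approach also gives intrinsic flat convergence and the intrinsic uniqueness of spherical Plateau solutions. We do not treat those two results.

Jang \cite{Jang} adapted Song's method to products of rank one spaces, where the conclusion on boundary area can fail. For stability up to negligible subsets under scalar curvature bounds, see \cite{DS,MY}.

\subsection*{Main ingredients}

The only specialized result that we quote is a determinant inequality from \cite{BCG95}, recalled in Lemma \ref{det}. Beyond it we need the area and coarea formulas, Sard's theorem, and the density of the orbits of a cocompact lattice in the sphere at infinity.

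We keep Song's overall plan: a barycenter map, curve lifting to bound distances from above, and an entropy comparison to bound them from below. The barycenter map and its estimates, including the Lipschitz bound near points of almost maximal Jacobian, are due to Besson-Courtois-Gallot \cite{BCG95,BCG96}. Our version is close to those of \cite{Sam99,BBCG12}, with a smoothed distance function as in \cite{Song}. Curve lifting through the coarea formula comes from \cite[Proposition 1.4]{Song}; a related averaging over curves appears in \cite{APS}. Choosing a neighborhood with small boundary by the coarea formula is also a step in \cite{Song}.

Two changes shorten the proof. First, we control the lifted curves by a Riesz potential, as in the classical pointwise estimates for Sobolev functions. This gives a uniform distance bound on $(M,g_i)$ itself, so no limit space is needed. Second, we replace the comparison theorem \cite[Theorem 3.5]{Song} by Theorem \ref{comparison}. Its proof uses the orbit measures of Patterson and Sullivan \cite{Pat76,Sul79} and the inequality $\sinh(r+t)\geq e^t\sinh r$, which together take the place of equidistribution.

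\subsection*{Outline of the proof}

The barycenter map $F_i:(M,g_i)\to(M,g_0)$ has degree one and Jacobian at most $1+o(1)$. As the two volumes agree, $F_i$ is injective and infinitesimally almost isometric on most of $M$. For most points $x$, most geodesic rays from $F_i(x)$ then lift to curves from $x$ of almost the same length. So $g_i$-distances are at most about the hyperbolic ones, on a set $K_i$ of almost full volume.

If one of these distances were definitely shorter, then $h(g_i)$ would be definitely larger than $n-1$. This proves Theorem \ref{ambient}. For Theorem \ref{main}, we take $M\setminus Z_i$ to be a small neighborhood of $K_i$ with a few thin tubes attached.

\subsection*{Organisation}

Section \ref{s1} contains the two arguments which do not involve entropy: curve lifting and the construction of $Z_i$. Section \ref{s2} is about the barycenter map. In Section \ref{s3} we prove the entropy comparison and conclude.

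\section{Almost Riemannian isometries and distances}\label{s1}

\subsection{Notation and assumptions}

Write $M=X/\Gamma$, where $X$ is hyperbolic $n$-space, and let $\overline X=X\cup\partial X$ be its compactification. The preimage in $X$ of a set $K\subset M$ is $\tilde K$. A metric $g$ on $M$ induces distances $\dist_g$ on $M$ and $d_g$ on $X$; for $g_0$ we write $\dist_0$ and $d_0$. Balls $B(p,r)$, segments $[p,q]$ and integrals with no specified measure are hyperbolic.

We usually omit the index $i$, and we discard finitely many indices when convenient. Constants $C$ do not depend on $i$. The symbol $o(1)$ denotes a quantity tending to $0$ as $i\to\infty$, uniformly in the points involved.

\begin{assumption}\label{assump}
We are given metrics $g_i$ on $M$, smooth maps $F_i:(M,g_i)\to(M,g_0)$ homotopic to the identity, Borel sets $G_i\subset M$ and constants $r_0,\Lambda>0$ such that:
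\begin{enumerate}[label=(\alph*)]
\item $\Vol(M\setminus G_i,g_i)\to0$, and $(F_i)_*\dvol_{g_i}\to\dvol_{g_0}$ in total variation;
\item each $x\in G_i$ is the only preimage of $F_i(x)$, and $|v|\leq(1+o(1))|dF_i(v)|$ for $v\in T_xM$;
\item $|dF_i|\leq\Lambda$ on the $r_0$-neighborhood of $G_i$ in $(M,g_i)$.
\end{enumerate}
\end{assumption}

Lifting the homotopy, we also regard $F$ as a map $X\to X$ commuting with $\Gamma$. This map is proper, and (b), (c) hold for it with $\tilde G$ in place of $G$.

Note a consequence of the convergence of measures in (a). If $\Vol(M\setminus K,g)\to0$, then the complement of $F(K)$ has hyperbolic volume $o(1)$. In particular $F(K)$ is $o(1)$-dense in $(M,g_0)$.

\subsection{Lifting geodesic rays}

\begin{prop}\label{upper}
Under Assumption \ref{assump}, there are Borel sets $K_i\subset G_i$ with $\Vol(M\setminus K_i,g_i)\to0$ and numbers $\varepsilon_i\to0$ such that
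$$d_{g_i}(x,x')\leq(1+\varepsilon_i)\,d_0(F_i(x),F_i(x'))+\varepsilon_i\qquad\text{for all }x,x'\in\tilde K_i.$$
\end{prop}

\begin{proof}
\textbf{Step 1: The set $K$.} Choose positive numbers $\delta=\delta_i\to0$ with $\Vol(M\setminus G,g)\leq\delta^3$. For $p\in X$, put
$$E_p:=F^{-1}(B(p,2))\setminus\tilde G,\qquad \mathcal I(p):=\int_{E_p}d_0(p,F(z))^{1-n}\dvol_g(z).$$
The function $\mathcal I$ is $\Gamma$-invariant. The kernel $d_0^{1-n}$ is locally integrable, so Fubini's theorem gives $\int_M\mathcal I=C\Vol(M\setminus G,g)\leq C\delta^3$. Hence $\{\mathcal I>\delta^2\}\subset M$ has hyperbolic volume at most $C\delta$. By (a), the set
$$K:=\{x\in G:\ \mathcal I(F(x))\leq\delta^2\}$$
satisfies $\Vol(M\setminus K,g)\to0$.

\textbf{Step 2: Curve lifting.} Fix $x\in\tilde K$ and let $p=F(x)$. We claim that every $q\in B(p,2)$ outside a set of volume $o(1)$ has a unique preimage $y$, and that
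\begin{equation}\label{lift}
d_g(x,y)\leq d_0(p,q)+o(1).
\end{equation}

Let $U$ be the $r_0$-neighborhood of $\tilde G$ in $(X,g)$. For $z\neq x$, let $\Theta(z)\in S^{n-1}$ be the direction of $F(z)$ seen from $p$. The map $\Theta$ is smooth on $X\setminus\{x\}$, and by (c) we have $|d\Theta(z)|\leq\Lambda/d_0(p,F(z))$ on $U$. The coarea formula yields
$$\int_{S^{n-1}}\length_g\big(\Theta^{-1}(\theta)\cap U\cap E_p\big)\,d\theta\leq\Lambda^{n-1}\mathcal I(p)\leq C\delta^2.$$
Call $\theta$ \emph{good} if it is a regular value of $\Theta$ and the length above is at most $\delta$. The other directions have measure at most $C\delta$. So, outside a set of volume $o(1)$, a point $q\in B(p,2)\setminus\{p\}$ belongs to $F(\tilde G)$ and lies on the ray from $p$ in a good direction $\theta$. Fix such a point $q$, with unique preimage $y$.

The set $\Theta^{-1}(\theta)$ is a $1$-manifold without boundary, closed in $X\setminus\{x\}$. Since $F$ is a local diffeomorphism at $x$, near $x$ this set is a single arc issuing from $x$. When continued, the arc can neither close up nor return to $x$, so it leaves every compact subset of $X$. As $F$ is proper, the image of the arc covers the ray. The arc therefore passes through $y$. Let $\alpha$ be its part between $x$ and $y$. Then $F(\alpha)\subset[p,q]$, because $q$ has no other preimage.

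By (b), $\alpha\cap\tilde G$ has length at most $(1+o(1))d_0(p,q)$. Since $\theta$ is good, $\alpha\cap(U\setminus\tilde G)$ has length at most $\delta$. To leave $U$, the curve $\alpha$ would need length at least $r_0>\delta$ in $U\setminus\tilde G$. So $\alpha\subset U$, and \eqref{lift} follows.

\textbf{Step 3: All pairs.} Let $x,x'\in\tilde K$ have images $p,p'$, and suppose first that $d_0(p,p')\leq1$. The two exceptional sets of Step 2 have volume $o(1)$, so some point $q$ at distance $o(1)$ from $p'$ avoids both. Passing through its preimage, we get
$$d_g(x,x')\leq d_0(p,q)+d_0(q,p')+o(1)\leq d_0(p,p')+o(1).$$
In general, cut $[p,p']$ into at most $2d_0(p,p')+1$ pieces of length at most $1/2$. Move each division point by $o(1)$ into $F(\tilde K)$, and add up the resulting inequalities.
\end{proof}

\subsection{Removing negligible subsets}

\begin{lemme}\label{remove}
If $g_i,F_i,K_i$ satisfy (1) and (2) of Theorem \ref{ambient}, then there are domains $Z_i$ as in Theorem \ref{main}.
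\end{lemme}

\begin{proof}
Let $r=r_i\to0$ so slowly that $F(K)$ is $r^2$-dense, and that both $\Vol(M\setminus K,g)$ and the supremum in (2) are at most $r^2$.

\textbf{Step 1: The domain.} Take a smooth function $u$ on $(M,g)$ with $|u-\dist_g(\cdot,K)|<r/2$ and $|du|\leq2$. The set $\{2r<u<3r\}$ misses $K$. By the coarea formula, $u$ has a regular value $\tau\in(2r,3r)$ with $\Area(\{u=\tau\},g)\leq3r$. The smooth compact domain $A_0:=\{u\leq\tau\}$ contains the closed $r$-neighborhood of $K$ and lies in its open $4r$-neighborhood.

By compactness, there are finitely many interior points of $A_0$ such that every point of $A_0$ is joined to one of them by a path in $A_0$ of length less than $r$. Connect each of them to $K$ by an arc in $M$ of length less than $4r$. Since $n\geq3$, after a small perturbation these arcs are transverse to $\partial A_0$, and their parts outside the interior of $A_0$ are embedded and disjoint. Attach to $A_0$ tubes of radius $\rho$ around these parts, and round off the corners. For fixed $i$, this adds boundary area $O(\rho^{n-2})$, and each added point is within intrinsic distance $O(\rho)$ of an arc.

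For small $\rho$ we obtain a smooth compact domain $A\supset A_0$ whose length metric $d_A$ and boundary satisfy
$$d_A(z,K)<6r\ \text{ for all }z\in A,\qquad \Area(\partial A,g)\leq4r.$$
Set $Z:=M\setminus A$. Then $\Vol(Z,g)\leq r^2$.

\textbf{Step 2: Convergence.} Let $x,x'\in K$ and $l:=\dist_0(F(x),F(x'))$. Clearly
$$d_A(x,x')\geq\dist_g(x,x')\geq l-r^2.$$
For the reverse bound, cut a minimizing geodesic from $F(x)$ to $F(x')$ into $k\leq C/r$ equal pieces of length at most $r$. Choose $x=x_0,x_1,\dots,x_k=x'$ in $K$ whose images are $r^2$-close to the division points. Then
$$\dist_g(x_j,x_{j+1})\leq l/k+3r^2\leq2r.$$
A minimizing $g$-geodesic from $x_j$ to $x_{j+1}$ thus stays within $r$ of $K$, hence in $A$. It follows that $d_A(x,x')\leq l+3kr^2\leq l+Cr$.

Extend $F|_K$ to a Borel map $f:A\to M$, sending each $z\in A\setminus K$ to $F(x)$ for some $x\in K$ with $d_A(z,x)<6r$. By compactness, finitely many such $x$ suffice. The map $f:(A,d_A)\to(M,\dist_0)$ distorts distances by at most $Cr$ and has $r^2$-dense image. By (1), $f_*(\dvol_g|_A)\to\dvol_{g_0}$ in total variation. This gives measured Gromov-Hausdorff convergence \cite[Chapter 27]{Vil09}.
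\end{proof}

\section{The barycenter map}\label{s2}

\subsection{The determinant inequality}

For a positive definite symmetric $n\times n$ matrix $H$ with $\tr H\leq1$, set
$$\Phi(H):=\frac{\sqrt{\det H}}{\det(\Id-H)}.$$

\begin{lemme}[Besson-Courtois-Gallot]\label{det}
For $n\geq3$ we have $\Phi(H)\leq\big(\frac{\sqrt n}{n-1}\big)^n$. If $\Phi(H_i)$ tends to this bound, then $H_i\to\frac1n\Id$.
\end{lemme}

\begin{proof}
When $\tr H=1$, the inequality holds, with equality only at $\frac1n\Id$, by \cite[Appendix B]{BCG95}; see also \cite[Lemma 5.5]{BCG96}. Both facts extend to $\tr H\leq1$, since $\Phi$ is strictly increasing in each eigenvalue.

By continuity, the last assertion can fail only if, along a subsequence, the largest eigenvalue of $H_i$ is $1-\sigma$ with $\sigma\to0$. The other eigenvalues then have sum at most $\sigma$, so
$$\Phi(H_i)\leq(1+o(1))\,\sigma^{-1}\Big(\frac{\sigma}{n-1}\Big)^{(n-1)/2}.$$
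The right side tends to $0$ if $n>3$, and to $\frac12<(\frac{\sqrt3}{2})^3$ if $n=3$.
\end{proof}

\subsection{Almost minimal entropy gives almost Riemannian isometries}

\begin{prop}\label{bary}
Under the hypotheses of Theorem \ref{main}, there are $F_i$ and $G_i$ satisfying Assumption \ref{assump}, with $r_0=\frac1{100n}$ and $\Lambda=3n$.
\end{prop}

\begin{proof}
\textbf{Step 1: The map.} Choose $c=c_i\in(h(g_i),n)$ with $c_i\to n-1$. For $x\in X$, let $\nu_x$ be the probability measure on $X$ proportional to $e^{-cd_g(x,y)}\dvol_g(y)$. The smooth functions $b_y:=\log\cosh d_0(\cdot,y)\geq0$ satisfy, for the metric $g_0$,
$$|\nabla b_y|<1,\qquad\nabla^2b_y=\Id-\nabla b_y\otimes\nabla b_y>0.$$
The function $p\mapsto\int b_y(p)\,d\nu_x(y)$ is finite because $c>h(g)$. It is proper and has positive definite Hessian. Let $F(x)$ be its unique critical point, so that
\begin{equation}\label{crit}
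\int_X\nabla b_y(F(x))\,e^{-cd_g(x,y)}\dvol_g(y)=0.
\end{equation}
For given $x$ and almost every $y$, the $1$-Lipschitz function $d_g(\cdot,y)$ is smooth near $x$. Its differential at $x$ is a unit covector $\omega_y$. By dominated convergence and the implicit function theorem, $F$ is $C^1$. It commutes with $\Gamma$, so it descends to a map $M\to M$, homotopic to the identity along geodesics.

\textbf{Step 2: The Jacobian bound.} With gradients evaluated at $F(x)$, set
$$H:=\int\nabla b_y\otimes\nabla b_y\,d\nu_x(y).$$
Then $\tr H<1$, and $H$ is positive definite because $\nu_x$ has full support. Differentiating \eqref{crit} gives
$$(\Id-H)\,dF(v)=c\int\omega_y(v)\,\nabla b_y\,d\nu_x(y).$$
Define a linear map $T$ by
\begin{equation}\label{factor}
dF=c\,(\Id-H)^{-1}H^{1/2}\,T.
\end{equation}
For a unit vector $w$, the Cauchy-Schwarz inequality gives
$$\langle Tv,w\rangle=\int\omega_y(v)\,\langle\nabla b_y,H^{-1/2}w\rangle\,d\nu_x(y)\leq\Big(\int\omega_y(v)^2\,d\nu_x(y)\Big)^{1/2}.$$
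Letting $v$ run over a $g$-orthonormal basis, we find $\tr(T^*T)\leq1$. Hence $|\det T|\leq n^{-n/2}$ by the inequality of the means, and Lemma \ref{det} yields
\begin{equation}\label{jac}
|\Jac F|=c^n\,\Phi(H)\,|\det T|\leq\Big(\frac c{n-1}\Big)^n=1+o(1).
\end{equation}

\textbf{Step 3: Points of almost equality.} Let $x_i$ be any points with $|\Jac F_i(x_i)|\to1$. Both bounds used in \eqref{jac} are then asymptotically sharp, so $H\to\frac1n\Id$ and $T^*T\to\frac1n\Id$ at $x_i$. By \eqref{factor}, all singular values of $dF_i(x_i)$ tend to $1$.

To control $dF$ near $x_i$, consider the positive function $\lambda:=1-\|H\|$, where $\|\cdot\|$ is the operator norm. By \eqref{factor}, $|dF|\leq c/\lambda$. The logarithmic derivative in $x$ of the density of $\nu_x$ is at most $2c$ in norm, and $\|\nabla^2b_y\|\leq1$. So the covariant derivative of $H$ in any unit direction has norm at most
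$$2c+2|dF|\leq4c/\lambda.$$
Thus $\lambda^2$ is $8c$-Lipschitz for $g$. At $x_i$ it tends to $(1-\frac1n)^2\geq\frac49$. On the $g$-ball of radius $r_0$ about $x_i$ we therefore have $\lambda\geq\frac12$, and so $|dF|\leq2n$.

\textbf{Step 4: The set $G$.} Replace each $F_i$ by a smooth map so $C^1$-close to it that the Jacobian and the singular values change by at most $1/i$. We retain the bound $|\Jac F|\leq1+o(1)$ and the conclusions of Step 3 about $dF$, with $3n$ in place of $2n$.

Let $N(p)$ be the number of preimages of $p\in M$. Since $F$ has degree one, $N\geq1$. The area formula says that $F_*(|\Jac F|\dvol_g)=N\dvol_{g_0}$. Writing $V$ for the common volume of $g$ and $g_0$, we get
$$V\leq\int_MN\dvol_{g_0}=\int_M|\Jac F|\dvol_g\leq(1+o(1))V.$$
Together with the pointwise bounds on $N$ and $\Jac F$, this gives
$$\int_M|N-1|\dvol_{g_0}\to0,\qquad\int_M\big||\Jac F|-1\big|\dvol_g\to0.$$
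It follows that $F_*\dvol_g\to\dvol_{g_0}$ in total variation. If $\delta_i\to0$ slowly enough, then
$$G:=\{x\in M:\ N(F(x))=1,\ |\Jac F(x)|\geq1-\delta_i\}$$
satisfies (a). Step 3 applies to every sequence $x_i\in G_i$, which gives (b) and (c).
\end{proof}

\section{The entropy stability theorem}\label{s3}

\subsection{An entropy comparison}

The next result says that a distance which is almost dominated by $d_0$, and has almost the same entropy, has no shortcuts.

\begin{theo}\label{comparison}
Let $D_i$ be $\Gamma$-invariant Borel pseudometrics on $X$, and let $\varepsilon_i\to0$ and $c_i\to n-1$ be positive numbers. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $D_i\leq(1+\varepsilon_i)d_0+\varepsilon_i$,
\item $\sum_{\gamma\in\Gamma}e^{-c_iD_i(p,\gamma p)}<\infty$ for all $p\in X$.
\end{enumerate}
If $d_0(p_i,q_i)\to L\in[0,\infty]$, then $\liminf D_i(p_i,q_i)\geq L$.
\end{theo}

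\begin{proof}
We may assume that $L>0$. After translating by $\Gamma$ and passing to a subsequence, $p_i\to p\in X$, $q_i\to\zeta\in\overline X\setminus\{p\}$, and $D_i(p_i,q_i)$ tends to its lower limit $\ell\in[0,\infty]$. By (i), moving $p_i$ or $q_i$ by $o(1)$ changes none of these limits. In particular we may take $p_i=p$.

\textbf{Step 1: Orbit measures.} For $z\in X$, define a measure on $\overline X$ by
$$\mu_z:=\frac1P\sum_{y\in\Gamma p}e^{-cD(z,y)}\delta_y,\qquad\text{where }P:=\sum_{y\in\Gamma p}e^{-cD(p,y)}.$$
Then $\mu_p$ is a probability measure, and
\begin{equation}\label{harnack}
\gamma_*\mu_z=\mu_{\gamma z},\qquad\mu_z\leq e^{cD(z,z')}\mu_{z'}.
\end{equation}
By (i) and the compactness of $M$, all the masses $\mu_z(X)$ are at most a constant $C_0$ independent of $i$.

Extend the geodesic from $\zeta$ to $p$ until it reaches a point $\xi\in\partial X$. Fix $\eta>0$. There is an open neighborhood $W$ of $\xi$ in $\overline X$ such that $[z,y]$ meets $B(p,\eta)$ whenever $y\in W$ and $z$ is close enough to $\zeta$. Since $\Gamma$ is cocompact, the closure of every $\Gamma$-orbit in $\overline X$ contains $\partial X$. So the translates of $W$ cover $\overline X$, and finitely many of them, say $\gamma_j^{-1}W$, suffice. By \eqref{harnack} and (i),
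$$1\leq\sum_j\mu_p(\gamma_j^{-1}W)=\sum_j\mu_{\gamma_jp}(W)\leq C\mu_p(W).$$
Thus $\mu_p(W)\geq\kappa$ for some $\kappa>0$ independent of $i$.

\textbf{Step 2: Moving points along geodesics.} Take $t=L$ if $L$ is finite, and fix any $t>0$ otherwise. Let $\phi_y(z)$ be the point of $[z,y]$ at distance $\min\{t,d_0(z,y)\}$ from $z$. Put $a:=e^{c((1+\varepsilon)t+\varepsilon)}$, which tends to $e^{(n-1)t}$. By (i) and the triangle inequality,
$$\Delta(z,y):=a\,e^{-cD(z,y)}-e^{-cD(\phi_y(z),y)}\geq0.$$
We show that this defect is small on average. The function $f:=e^{-cD(\cdot,p)}$ satisfies $\int_Xf=P\int_M\mu_z(X)\,dz\leq CP$. In polar coordinates about $p$,
$$\int_Xf\circ\phi_p\geq\int_{S^{n-1}}\int_0^\infty f(r,\theta)\sinh^{n-1}(r+t)\,dr\,d\theta\geq e^{(n-1)t}\int_Xf.$$
Hence the nonnegative $\Gamma$-invariant function $\mathcal E(z):=\frac1P\sum_{y\in\Gamma p}\Delta(z,y)$ satisfies
$$\int_M\mathcal E=\frac1P\int_X\Delta(z,p)\,dz\leq C\big(a-e^{(n-1)t}\big)=o(1).$$
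After moving $q=q_i$ by $o(1)$, we may therefore assume that $\mathcal E(q)=o(1)$.

\textbf{Step 3: Conclusion.} Let $w:=\phi_p(q)$. For large $i$ and all $y\in W\cap X$, the segment $[q,y]$ meets $B(p,\eta)$, and consequently
$$d_0(\phi_y(q),w)\leq3\eta.$$
Indeed, if $L<\infty$, then $d_0(q,p)=t+o(1)$, so $d_0(w,p)=o(1)$ and $d_0(\phi_y(q),p)\leq2\eta+o(1)$. If $L=\infty$, the bound follows from the convexity of the distance between two geodesics issuing from $q$.

By (i), we deduce that $e^{-cD(\phi_y(q),y)}\leq e^{4(n-1)\eta}e^{-cD(w,y)}$ for large $i$. Summing over $y\in W\cap\Gamma p$ gives
$$a\,\mu_q(W)\leq e^{4(n-1)\eta}\mu_w(W)+\mathcal E(q).$$
On the other hand $\mu_q(W)\geq e^{-cD(p,q)}\mu_p(W)$ by \eqref{harnack}. Dividing by $\mu_p(W)\geq\kappa$ and passing to the limit, we obtain
$$e^{(n-1)(t-\ell-4\eta)}\leq\limsup_{i\to\infty}\frac{\mu_w(W)}{\mu_p(W)}.$$
If $L<\infty$, then $w\to p$, so the right side equals $1$ by \eqref{harnack} and (i). Thus $\ell\geq L-4\eta$, and $\eta$ was arbitrary. If $L=\infty$, the right side is at most $C_0/\kappa$, which does not depend on $t$. As $t$ was arbitrary, $\ell=\infty$.
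\end{proof}

\subsection{From the entropy comparison to stability}

\begin{proof}[Proof of Theorem \ref{ambient}]
Take $F_i$ from Proposition \ref{bary} and $K_i$ from Proposition \ref{upper}. Then (1) holds. Let $x,x'\in K$. Applying Proposition \ref{upper} to lifts whose images realize $\dist_0(F(x),F(x'))$, we get
$$\dist_g(x,x')\leq\dist_0(F(x),F(x'))+o(1).$$

It remains to prove the opposite inequality. Since $F(K)$ is $o(1)$-dense, there is a $\Gamma$-equivariant Borel map $s:X\to\tilde K$ with $d_0(F(s(p)),p)=o(1)$. For instance, choose $s$ constant on each piece of a fine finite partition of a fundamental domain. Define
$$D(p,q):=d_g(s(p),s(q)).$$
These pseudometrics satisfy hypothesis (i) of Theorem \ref{comparison}, by Proposition \ref{upper}. They satisfy (ii) for any $c_i>h(g_i)$ tending to $n-1$, because orbits in $(X,g_i)$ have exponential growth rate $h(g_i)$. Proposition \ref{upper} also gives $d_g(z,s(F(z)))=o(1)$ for $z\in\tilde K$, and hence
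$$D(F(z),F(z'))=d_g(z,z')+o(1)\qquad\text{for }z,z'\in\tilde K.$$

Suppose that, along a subsequence, there are $x,x'\in K$ with
$$\dist_g(x,x')\leq\dist_0(F(x),F(x'))-\beta$$
for a fixed $\beta>0$. Choose lifts $z,z'$ with $d_g(z,z')=\dist_g(x,x')$. Along a further subsequence, $d_0(F(z),F(z'))$ tends to some $L\in[0,\infty]$. Theorem \ref{comparison} gives
$$\liminf\dist_g(x,x')\geq L\geq\limsup\dist_0(F(x),F(x')).$$
Since $\dist_0$ is bounded, this is a contradiction, and (2) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{ambient} and Lemma \ref{remove}.
\end{proof}

\begin{remarque}\label{gp}
Let $\varepsilon_i\to0$ be positive numbers bounding the supremum in Theorem \ref{ambient}~(2). On the disjoint union of $(M,g_i)$ and $(M,g_0)$, extend the two distances by
$$d(z,p):=\inf_{x\in K_i}\big(\dist_{g_i}(z,x)+\varepsilon_i+\dist_0(F_i(x),p)\big).$$
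By (2) this is a metric, and each $x\in K_i$ is $\varepsilon_i$-close to $F_i(x)$. By (1), the Prokhorov distance between the two volume measures tends to $0$. This is the Gromov-Prokhorov convergence stated in the introduction.
\end{remarque}

\begin{thebibliography}{BBCG12}

\bibitem[APS24]{APS} B. Allen, R. Perales and C. Sormani, \emph{Volume above distance below}, J. Differential Geom. 126 (2024); arXiv:2003.01172.

\bibitem[BBCG12]{BBCG12} L. Bessi\`eres, G. Besson, G. Courtois and S. Gallot, \emph{Differentiable rigidity under Ricci curvature lower bound}, Duke Math. J. 161 (2012).

\bibitem[BCG95]{BCG95} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[BCG96]{BCG96} G. Besson, G. Courtois and S. Gallot, \emph{Minimal entropy and Mostow's rigidity theorems}, Ergodic Theory Dynam. Systems 16 (1996), 623--649.

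\bibitem[DS25]{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025); arXiv:2302.07414.

\bibitem[EM93]{EM93} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[Jan24]{Jang} H. C. Jang, \emph{Entropy stability for products of negatively curved symmetric spaces}, arXiv:2410.10982.

\bibitem[MY26]{MY} P. Mondal and S.-T. Yau, \emph{Volume stability for hyperbolic manifolds and applications to general relativity}, arXiv:2607.27666.

\bibitem[Pat76]{Pat76} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem[Sam99]{Sam99} A. Sambusetti, \emph{Minimal entropy and simplicial volume}, Manuscripta Math. 99 (1999), 541--560.

\bibitem[Son25]{Song} A. Song, \emph{Entropy and stability of hyperbolic manifolds}, Geom. Funct. Anal. 35 (2025); arXiv:2302.07422. We follow the numbering of the arXiv version.

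\bibitem[Sul79]{Sul79} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem[Vil09]{Vil09} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem[Wen11]{Wen11} S. Wenger, \emph{Compactness for manifolds and integral currents with bounded diameter and volume}, Calc. Var. Partial Differential Equations 40 (2011), 423--448.

\end{thebibliography}

\end{document}
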